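# Prescribed singular sets of mean curvature flow without parabolic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsiamis proved that, for every closed set $K\subset\mathbb R^n$ and every $m\ge2$, the set $K\times\{0\}$ is the first singular set of a mean-convex ancient mean curvature flow in $\mathbb R^n\times\mathbb R^m$, for a metric $dx^2+f(x,|\xi|^2)\,d\xi^2$ arbitrarily close to the Euclidean one. We give a short, self-contained proof. It uses only calculus, ordinary differential equations and the Arzelà–Ascoli theorem.

## 1. Introduction

The singular set of a closed mean-convex flow in Euclidean space is strongly constrained, by work of White [W] and Colding–Minicozzi [CM]. Few sets are known to occur. Chen [C] recently realized every nonempty finite subset of $\mathbb R^3$ as a first singular set. Tsiamis [T] showed that a small change of the ambient metric allows much more, in analogy with Simon's theorem on stable minimal hypersurfaces [S]. We reprove his result, [T, Theorem 1.1].

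**Theorem.** *Let $n\ge1$ and $m\ge2$, let $K\subset\mathbb R^n$ be nonempty and closed, and let $0<\tau<\tau_0(m,n)$. There is a positive function $f\in C^\infty(\mathbb R^n\times[0,\infty))$ with*
$$\sup|D_x^k\partial_r^\ell(f-1)|<C(m,n,k,\ell)\,\tau\qquad\text{for all }k,\ell\ge0,\tag{1}$$
*and a mean curvature flow $(\mathcal G_t)_{-\infty<t<0}$ of smooth, properly embedded, strictly mean-convex hypersurfaces in the metric*
$$g_f=\sum_{i=1}^n dx_i^2+f(x,|\xi|^2)\sum_{j=1}^m d\xi_j^2,$$
*whose singular set at the first singular time $t=0$ is exactly $K\times\{0\}$.*

*In addition, $g_f$ is Euclidean where $|\xi|^2\ge2\tau^{-2}$, and each derivative of $g_f-g_{\rm Eucl}$ in the coordinates $(x,\xi)$ is uniformly $O(\tau)$.*

A point is *regular* at $t=0$ if it has a neighbourhood in which the flow, possibly empty, extends smoothly to $t=0$. Otherwise it is *singular*. The curvature of our flow blows up at each singular point.

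**The known proof.** To our knowledge, the only previous proof is the one in [T]. Its main part constructs an exact Euclidean flow on a spacetime region that narrows to a cusp along $K$. This requires barriers, an infinite staircase of initial-boundary value problems, the parabolic version of Savin's small perturbation theorem, and Schauder estimates. The arrival time of that flow is then glued to the arrival time of a cylinder, and a first-order equation is solved for $f$.

**What is new.** The exact Euclidean flow is unnecessary, and with it all of the parabolic theory. Our proof has three steps.

1. By repeated integration in time, we construct tubes that pinch exactly on $K$ and satisfy the Euclidean equation to infinite order at $t=0$ (Section 4).
2. We absorb the remaining error into $f$ by the method of characteristics (Section 5).
3. We make the flow ancient by letting it emerge from a distant minimal cylinder. This takes one explicit formula (Section 6).

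Step 3 gives the last sentence of the Theorem, which is not in [T]. It also settles a point not addressed there. The function $f$ in [T] equals $(1+G(x)r)^{-1}$ for all large $r$, and this does not satisfy (1) as $r\to\infty$ wherever $G(x)\neq0$.

**Credit.** The form of the metric, the use of the squared radius, and the idea of solving a first-order equation for $f$ are taken from [T], which follows [S] for the first and third. Refining an approximate solution to high order and then solving a Fuchsian equation is a known way to prescribe blow-up for wave equations [KL, KV]. The iteration in Section 4 is close in spirit to those in [CMZ, CHM]. We sum it by Borel's cutoff method, as one does for symbols [H, §18.1]. No result of these works is used below.

## 2. The equation for a tube

Put $\kappa=2(m-1)$ and $r=|\xi|^2$. The operators $\nabla$, $D$ and $\Delta$ act in $x$. Consider tubes $\{|\xi|=u(x,t)\}$ with $u>0$. Their outward unit normal for $g_f$ is
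$$\nu=\frac1W\Bigl(-\sqrt f\,\nabla u,\ \frac{\xi}{\sqrt f\,|\xi|}\Bigr),\qquad W=\sqrt{1+f|\nabla u|^2},$$
and their normal velocity is $\sqrt f\,u_t/W$. Write $\theta=W^{-2}$, so that
$$d\log W=\tfrac12(1-\theta)\,d\log f+\tfrac12f\theta\,d|\nabla u|^2 .$$
The formula $H=f^{-m/2}\operatorname{div}_{\rm Eucl}(f^{m/2}\nu)$ gives
$$-\frac{W}{\sqrt f}H=\Delta u-f\theta\,D^2u(\nabla u,\nabla u)+\frac{m+\theta}2\,\nabla_x\log f\cdot\nabla u-\frac{m-1}{fu}-\frac{m-2+\theta}{f}\,u\,\partial_r\log f .$$
The tubes move by mean curvature exactly when this expression equals $u_t$. Multiply by $2u$, set $w=u^2$, and use $D^2w=2uD^2u+2\nabla u\otimes\nabla u$. The equation becomes
$$w_t=\mathcal N_f(w)-\frac\kappa f+\frac{m+\theta}2\,\nabla_x\log f\cdot\nabla w-\frac{2(m-2+\theta)}f\,w\,\partial_r\log f ,\tag{2}$$
where $f$ and its partial derivatives are evaluated at $(x,w)$, and
$$\mathcal N_f(w)=\Delta w-\frac{f\,D^2w(\nabla w,\nabla w)+2|\nabla w|^2}{4w+f|\nabla w|^2},\qquad\theta=\frac{4w}{4w+f|\nabla w|^2}.$$

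We need two special cases. For straight cylinders $w=R(t)$, equation (2) reads
$$R'=-\kappa\,(q-r\,\partial_rq)\big|_{r=R},\qquad q=1/f.\tag{3}$$
For $f=1$, in the backward time $\sigma=-\kappa t$, it reads $E(w)=0$, where
$$E(w)=w_\sigma-1+\kappa^{-1}\mathcal N_1(w).$$

## 3. Notation for the estimates

We work on $\Omega=\mathbb R^n\times(0,1]$, with coordinates $(x,\sigma)$ and a small parameter $\varepsilon\in(0,1)$. Constants may depend on $m$, $n$ and the indices in play (orders of derivatives, exponents, step numbers). **They never depend on $K$ or $\varepsilon$.** We impose finitely many smallness conditions on $\varepsilon$, each depending only on $m$ and $n$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $(-\frac12,\frac12)$.

Let $\mu$ be a positive function on $\Omega$. We write $v\in S(\mu)$ if $v$ is smooth on $\Omega$ and
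$$|\partial_x^\alpha\partial_\sigma^iv|\le C_{\alpha,i,\eta}\;\mu\,\sigma^{-i-\eta|\alpha|}\qquad\text{for all }\alpha,\ i\text{ and all }\eta\in(0,1).$$
Thus a $\sigma$-derivative costs a factor $1/\sigma$, while an $x$-derivative costs an arbitrarily small power of $1/\sigma$. For example, $\chi(\sigma/\delta)\in S(1)$ uniformly in $\delta\in(0,1]$.

We call $v$ *negligible* if $v\in S(\varepsilon\sigma^N)$ for every $N$. Equivalently, $v$ and each of its derivatives are $O(\varepsilon\sigma^N)$ for every $N$.

We use the following rules.

- $S(\mu)\,S(\mu')\subset S(\mu\mu')$.
- If $v\in S(\mu)$ and $v\ge\mu/C$, then $1/v\in S(1/\mu)$.
- If $v\in S(\mu)$, then $v_\sigma\in S(\mu/\sigma)$ and $\nabla v,\,D^2v\in S(\mu\sigma^{-1/4})$.
- If $v\in S(\varepsilon\sigma^p)$ with $p\ge0$, then $\int_0^\sigma v\in S(\varepsilon\sigma^{p+1})$.

The first two follow from the product and chain rules. For the third, decrease $\eta$ so that $\eta\le\frac18$. For the fourth, decrease it so that $\eta|\alpha|\le\frac12$, which makes the bound on $\partial_x^\alpha v$ integrable.

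**The final profile.** Let $\omega_j$ be a standard mollifier supported in the ball of radius $2^{-j}$, and put
$$h=\sum_{j\ge1}2^{-j^2}\,\omega_j*\mathbf 1_{\{\operatorname{dist}(\cdot,K)>2^{-j}\}} .$$
Then $0\le h\le1$, $|\partial^\alpha h|\le C_\alpha$, and $h^{-1}(0)=K$. Define
$$s(x)=\varepsilon^4e^{-1/h(x)}\quad(\text{with }s=0\text{ on }K),\qquad\rho(x,\sigma)=s(x)+\sigma .$$
The function $s$ is smooth, its zero set is $K$, and all its derivatives vanish on $K$. Off $K$ we have
$$|\partial^\alpha s|\le C_\alpha h^{-2|\alpha|}s\le C_{\alpha,\eta}\,\varepsilon^{4\eta}s^{1-\eta}\qquad(0<\eta<1).$$
Since $s\le\rho$ and $\sigma\le\rho\le2$, it follows that
$$\rho\in S(\rho),\qquad s,\ \nabla s,\ D^2s\in S(\varepsilon\rho^{3/4}).\tag{4}$$

## 4. A Euclidean solution to infinite order

Call $w$ *admissible* if $w-\rho\in S(\varepsilon\sigma)$ and $|w-\rho|\le\sigma/2$. The next lemma says that $\mathcal N_1$ loses at most a factor $\sigma^{-3/4}$. Integration in $\sigma$ gains a full factor $\sigma$, so each step of our iteration will gain $\sigma^{1/4}$.

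**Lemma 1.** *If $w$ is admissible, then*
$$w\ge\rho/2,\qquad w\in S(\rho),\qquad\nabla w,\ D^2w\in S(\varepsilon\rho^{3/4}),\qquad\mathcal N_1(w)\in S(\varepsilon).\tag{5}$$
*If $\tilde w$ is also admissible and $\tilde w-w\in S(\mu)$, then $\mathcal N_1(\tilde w)-\mathcal N_1(w)\in S(\mu\sigma^{-3/4})$.*

*Proof.* The first three statements in (5) follow from (4) and $\sigma\le\rho$. Write $\mathcal N_1(w)=\Delta w-P/Q$, where
$$P=D^2w(\nabla w,\nabla w)+2|\nabla w|^2\in S(\varepsilon\rho^{3/2}),\qquad Q=4w+|\nabla w|^2\in S(\rho).$$
Since $Q\ge2\rho$, we have $1/Q\in S(1/\rho)$. Hence $\mathcal N_1(w)\in S(\varepsilon)$.

Let $\tilde P,\tilde Q$ be the same expressions for $\tilde w$. Expanding the differences gives $\tilde P-P\in S(\rho^{3/4}\mu\sigma^{-1/4})$ and $\tilde Q-Q\in S(\mu\sigma^{-1/4})$. Therefore
$$\mathcal N_1(\tilde w)-\mathcal N_1(w)=\Delta(\tilde w-w)-\frac{\tilde P-P}{\tilde Q}+\frac{P(\tilde Q-Q)}{Q\tilde Q}\in S(\rho^{-1/2}\mu\sigma^{-1/4}).$$
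Finally, $\rho^{-1/2}\le\sigma^{-1/2}$. ∎

**Proposition 2.** *For small $\varepsilon$ there is an admissible $w$ such that $E(w)$ is negligible, $\frac12\le w_\sigma\le\frac32$, and $w=\sigma$ for $\sigma\ge\frac12$. Moreover, $w$ extends smoothly to $(\mathbb R^n\setminus K)\times[0,1]$.*

*Proof.* Define
$$w_0=\sigma+\chi(\sigma)s,\qquad w_{j+1}=w_j+\varphi_j,\qquad\varphi_j=-\chi(\sigma/\delta_j)\int_0^\sigma E(w_j),$$
where $\delta_0=1$ and the other $\delta_j\in(0,1]$ are chosen below. We prove by induction that
$$w_j\text{ is admissible}\qquad\text{and}\qquad E(w_j)\in S(\varepsilon\sigma^{j/4}).\tag{6}$$
For $j=0$ this follows from (4) and Lemma 1, because $w_0-\rho=(\chi(\sigma)-1)s$ vanishes for $\sigma\le\frac14$.

Assume (6) for some $j$. Then $\varphi_j\in S(\varepsilon\sigma^{1+j/4})$, uniformly in $\delta_j$. Taking $\eta=\frac1{16}$ gives
$$|\partial_x^\alpha\partial_\sigma^i\varphi_j|\le C_j\sigma^{j/16}\cdot\varepsilon\sigma^{1+j/8-i}\qquad\text{for }|\alpha|+i\le j.$$
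Now $\varphi_j$ vanishes for $\sigma\ge\delta_j$. So if $j\ge1$, we can choose $\delta_j$, depending only on $j,m,n$, such that
$$|\partial_x^\alpha\partial_\sigma^i\varphi_j|\le2^{-j}\varepsilon\,\sigma^{1+j/8-i}\qquad\text{for }|\alpha|+i\le j.\tag{7}$$
It follows that
$$|w_{j+1}-\rho|\le|w_0-\rho|+|\varphi_0|+\varepsilon\sigma\le C\varepsilon\sigma,$$
with $C$ independent of $j$. Thus one smallness condition on $\varepsilon$, the same for all $j$, makes $w_{j+1}$ admissible. Next,
$$E(w_{j+1})=\bigl[E(w_j)+\partial_\sigma\varphi_j\bigr]+\kappa^{-1}\bigl[\mathcal N_1(w_{j+1})-\mathcal N_1(w_j)\bigr].$$
The first bracket lies in $S(\varepsilon)$ and vanishes for $\sigma\le\delta_j/4$, so it is negligible. The second lies in $S(\varepsilon\sigma^{(j+1)/4})$ by Lemma 1. This proves (6).

By (7), the series $w=w_0+\sum_{j\ge0}\varphi_j$ converges smoothly on $\Omega$, and
$$w-w_J\in S(\varepsilon\sigma^{1+J/8})\qquad\text{for every }J\ge0.$$
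Indeed, for a given derivative, (7) controls all but finitely many of the terms with $j\ge J$, and each remaining term lies in $S(\varepsilon\sigma^{1+j/4})$.

Taking $J=0$ shows that $w$ is admissible and that $|w_\sigma-1|\le C\varepsilon\le\frac12$. For every $J$, Lemma 1 and (6) give
$$E(w)=E(w_J)+\partial_\sigma(w-w_J)+\kappa^{-1}\bigl[\mathcal N_1(w)-\mathcal N_1(w_J)\bigr]\in S(\varepsilon\sigma^{J/8}).$$
So $E(w)$ is negligible. All the cutoffs vanish for $\sigma\ge\frac12$, so $w=\sigma$ there.

Finally, each $w_j$ is smooth on $(\mathbb R^n\setminus K)\times[0,1]$. This follows by induction, since the denominator in $E(w_j)$ is at least $2s>0$ there. By (7), for each derivative a tail of the series converges uniformly up to $\sigma=0$. Hence $w$ is smooth on that set as well. ∎

## 5. Absorbing the error into the metric

In this section, coefficients depend on a further variable $z\in[-1,1]$. Such a function belongs to $S(\mu)$ if it and each of its $z$-derivatives do, uniformly in $z$. The rules of Section 3 still apply.

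**Lemma 3.** *Let $a(x,\sigma,z)\in S(\sigma^{3/4})$ be $\mathbb R^n$-valued, let $b(x,\sigma,z)\in S(1)$, and let $c(x,\sigma)$ be negligible. For small $\varepsilon$, the equation*
$$\sigma z_\sigma+a(x,\sigma,z)\cdot\nabla z=b(x,\sigma,z)\,z+c\tag{8}$$
*has a negligible solution $z$ on $\Omega$ with $|z|\le\frac12$.*

*Proof.* We use only that $a$, $D_xa$, $a_z$, $b$ and $b_z$ are bounded, and that every derivative of $a$ and $b$ is bounded by a power of $1/\sigma$.

Replace $c$ by $c_\delta=(1-\chi(\sigma/\delta))c$, which is negligible uniformly in $\delta\in(0,1]$. We look for a solution that vanishes for $\sigma\le\delta/4$.

*A priori bounds.* Suppose $z$ is such a solution, smooth for $\sigma\le\sigma_1$, with $|z|+|\nabla z|\le\frac12$. We claim that
$$|D^jz|\le C_{j,N}\,\varepsilon\sigma^N\qquad\text{for all }j,N\ge0,\tag{9}$$
with constants independent of $\delta$ and $\sigma_1$.

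Fix $j\ge0$ and assume (9) for all lower orders. Put $L=\sigma\partial_\sigma+a(x,\sigma,z)\cdot\nabla$ and apply $D^j$ to the equation. Then $L(D^jz)$ equals $D^jc_\delta$ plus terms of two kinds.

- Terms containing a derivative of $z$ of order $j$. Their other factors are among $b$, $b_z$, $D_xa$, $a_z$, $z$ and $Dz$, all of which are bounded.
- Terms consisting of a derivative of $a$ or $b$ times a nonempty product of factors $z,Dz,\dots,D^{j-1}z$. By the inductive hypothesis, these are $O(\varepsilon\sigma^N)$ for every $N$.

Hence
$$|L(D^jz)|\le M_j|D^jz|+C_{j,N}\,\varepsilon\sigma^N,$$
where $M_j$ does not depend on $N$. Since $a$ is bounded, every integral curve of $L$ can be followed back to $\sigma=\delta/4$, where $D^jz=0$. For $N\ge M_j+1$, Gronwall's inequality along these curves gives
$$|D^jz|\le C_{j,N}\,\varepsilon\int_0^\sigma(\sigma/y)^{M_j}y^{N-1}\,dy\le C_{j,N}\,\varepsilon\sigma^N .$$
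The bounds for smaller $N$ follow because $\sigma\le1$. This proves (9).

Now write $z_\sigma=\sigma^{-1}(bz+c_\delta-a\cdot\nabla z)$ and induct on the number of $\sigma$-derivatives. This gives bounds of the form (9) for all mixed derivatives.

*Existence.* Take $\varepsilon$ so small that (9), with $j\le1$ and $N=0$, implies $|z|+|\nabla z|\le\frac14$. Suppose a solution with this bound is given up to some $\sigma_1\ge\delta/4$. Consider the characteristic system
$$\frac{dx}{d\sigma}=\frac a\sigma,\qquad\frac{dz}{d\sigma}=\frac{bz+c_\delta}\sigma .$$
For fixed $\delta$, its right-hand side and all derivatives of it are bounded on $\{\sigma\ge\delta/4,\ |z|\le1\}$. Its flow over an interval of length at most $d$ is therefore $O(d)$-close to the identity in $C^1$. So for some $d>0$ independent of $\sigma_1$, the flow carries the graph of $z(\cdot,\sigma_1)$ to smooth graphs over $\mathbb R^n$ with $|z|+|\nabla z|\le\frac12$.

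This extends the solution to $\min(\sigma_1+d,1)$, and (9) restores the bound $\frac14$. Starting from $z=0$ at $\sigma_1=\delta/4$, we reach $\sigma=1$ in finitely many steps.

The a priori bounds are uniform in $\delta$. By Arzelà–Ascoli, along a sequence $\delta\to0$ the solutions converge in $C^\infty_{\rm loc}(\Omega)$ to a negligible solution of (8). ∎

**Proposition 4.** *Let $w$ be as in Proposition 2. For small $\varepsilon$ there is a positive $f\in C^\infty(\mathbb R^n\times[0,1])$, with $|D_x^k\partial_r^\ell(f-1)|\le C_{k,\ell}\,\varepsilon$ for all $k,\ell$, such that the tubes*
$$\mathcal G_t=\{|\xi|^2=w(x,-\kappa t)\},\qquad-1/\kappa\le t<0,\tag{10}$$
*move by mean curvature in $g_f$.*

*Proof.* The map $(x,\sigma)\mapsto(x,w(x,\sigma))$ is a diffeomorphism from $\Omega$ onto $\{s(x)<r\le1\}$. On this set we define $f$ through the unknown
$$z(x,\sigma)=\log f(x,w(x,\sigma)).$$
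In the coordinates $(x,\sigma)$, the partial derivatives with respect to $(x,r)$ are
$$\partial_r=\frac1{w_\sigma}\partial_\sigma,\qquad\nabla_x\big|_{r}=\nabla-\frac{\nabla w}{w_\sigma}\partial_\sigma .\tag{11}$$
Substitute (11) and $w_t=-\kappa w_\sigma$ into (2), and use the identity $\theta\,(2we^{-z}+\frac12|\nabla w|^2)=2we^{-z}$. Equation (2) becomes
$$A\,z_\sigma-B\cdot\nabla z=F,$$
where
$$A=\frac{\kappa we^{-z}+\frac m2|\nabla w|^2}{w_\sigma},\qquad B=\frac{m+\theta}2\,\nabla w,\qquad F=\kappa(w_\sigma-e^{-z})+\mathcal N_{e^z}(w).$$

Regard these as functions of $(x,\sigma,z)$. We have $w_\sigma\in S(1)$ and $\frac12\le w_\sigma\le\frac32$. By (5), both $A$ and $4w+e^z|\nabla w|^2$ lie in $S(\rho)$ and are at least $\rho/C$. Consequently
$$\sigma/A\in S(\sigma/\rho)\subset S(1),\qquad B\in S(\rho^{3/4}),\qquad F\in S(1).$$
Also, $F|_{z=0}=\kappa E(w)$ is negligible. After multiplication by $\sigma/A$, the equation takes the form (8), with
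$$a=-\frac{\sigma B}A,\qquad b=\int_0^1\Bigl(\partial_z\frac{\sigma F}A\Bigr)(x,\sigma,yz)\,dy,\qquad c=\frac{\sigma F}A\Big|_{z=0}.$$
Here $a\in S(\sigma\rho^{-1/4})\subset S(\sigma^{3/4})$, $b\in S(1)$, and $c$ is negligible. Lemma 3 gives a negligible solution $z$.

The operators (11) have coefficients in $S(1)$, so they preserve negligibility. Moreover $\sigma\le2(r-s(x))$, because $w$ is admissible. Since $f-1=e^z-1$ is negligible, we obtain
$$|D_x^k\partial_r^\ell(f-1)|\le C_{k,\ell,N}\,\varepsilon\,(r-s(x))^N\qquad\text{for all }k,\ell,N\ge0.$$
Thus $f-1$ vanishes to infinite order on the smooth graph $r=s(x)$. Setting $f=1$ for $r\le s(x)$ gives the required smooth function. ∎

## 6. Proof of the Theorem

Let $\tau\le\frac12$ be small. Take $\varepsilon=\tau^3$, and let $w$ and $f$ be given by Propositions 2 and 4.

**Extending the metric.** In the region $\frac12\le r\le1$, the flow (10) is the straight cylinder $r=-\kappa t$. By (3), the function $q=1/f$ satisfies $q-r\,\partial_rq=1$ there. Hence
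$$1/f=1+G(x)\,r\quad\text{for }\tfrac12\le r\le1,\qquad\text{where } G=\frac1{f(\cdot,1)}-1\ \text{ and }\ |D^kG|\le C_k\tau^3 .$$
Put
$$\beta(y)=y\chi(y),\qquad\psi(r)=\tau\,\beta(\tau r-\tau^{-1}).$$
Then $\psi$ is supported in $(1,2\tau^{-2})$, with $\psi(\tau^{-2})=0$ and $\psi'(\tau^{-2})=\tau^2$. Extend $f$ to all $r\ge\frac12$ by
$$\frac1f=1+\psi(r)+\chi(\tau^2r/4)\,G(x)\,r .\tag{12}$$
This agrees with the previous definition on $[\frac12,1]$, and $f=1$ for $r\ge2\tau^{-2}$.

Differentiating (12) gives $|D_x^k\partial_r^\ell(1/f-1)|\le C_{k,\ell}\,\tau^{1+\ell}$. So for small $\tau$ the function $f$ is positive, and
$$|D_x^k\partial_r^\ell(f-1)|\le C_{k,\ell}\,\tau^{1+\ell}\qquad\text{for }r\ge\tfrac12 .$$
Together with Proposition 4, this proves (1).

A derivative of $f(x,|\xi|^2)-1$ in $(x,\xi)$ is a linear combination of terms $\xi^\gamma\,\partial_x^\alpha\partial_r^\ell(f-1)$ with $|\gamma|\le\ell$. Since $|\xi|\le\sqrt2/\tau$ on the support of $f-1$, the same estimates show that each such term is $O(\tau)$. This proves the last sentence of the Theorem.

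**Making the flow ancient.** For $\frac12\le r\le\tau^{-2}$, the cutoff in (12) equals $1$, and $G$ drops out of (3). A straight cylinder $r=R(t)$ in this region therefore moves by mean curvature exactly when
$$R'=-\kappa\,\lambda(R),\qquad\lambda(r)=1+\psi(r)-r\psi'(r).$$
We have $\lambda=1$ on $[\frac12,1]$ and $\lambda(\tau^{-2})=0$. Let $r_0\in(1,\tau^{-2}]$ be the first zero of $\lambda$, and solve this ODE backward from $R(-\frac1{2\kappa})=\frac12$. By uniqueness, the solution never reaches the equilibrium $r_0$. It therefore exists for all earlier times, with $\frac12\le R<r_0$ and $R'<0$.

For $-\frac1\kappa\le t\le-\frac1{2\kappa}$ we have $R=-\kappa t$, which agrees with (10). So these cylinders extend (10) to a smooth mean curvature flow of properly embedded tubes $\mathcal G_t$, defined for all $t<0$. The squared radius has strictly negative time derivative everywhere, so $H>0$.

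On each interval $(-\infty,t_1]$ with $t_1<0$, the squared radius is bounded away from $0$ and $\infty$ and has bounded derivatives. Hence no singularity occurs before $t=0$.

**The singular set.** Consider a point $(x_0,\xi_0)$.

If $x_0\notin K$, then $w$ is smooth and positive up to $\sigma=0$ for $x$ near $x_0$. So the point is regular.

If $x_0\in K$ and $\xi_0\ne0$, then $w\le s+\frac32\sigma$ shows that $\mathcal G_t$ avoids a fixed neighbourhood of the point for $t$ near $0$. So the point is regular.

If $x_0\in K$ and $\xi_0=0$, then $w(x_0,\sigma)\le\frac32\sigma$. The spheres $\mathcal G_t\cap\{x=x_0\}$ therefore converge to the point as $t\uparrow0$. The metric $g_f$ is a warped product with fibre $\mathbb S^{m-1}$ and warping function $\sqrt f\,|\xi|$. So the principal curvature of $\mathcal G_t$ along these spheres is
$$\nu\bigl(\log(\sqrt f\,|\xi|)\bigr)=\frac1{W\sqrt{fw}}+\frac12\,\nu(\log f).$$
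The last term is bounded, and $W^2=1+f|\nabla w|^2/(4w)$ is bounded by (5). Hence this curvature tends to infinity, and the point is singular.

The singular set at $t=0$ is therefore exactly $K\times\{0\}$. ∎

## References

[C] J. Chen, *Prescribing finite first singular sets of mean curvature flow in $\mathbb R^3$*, arXiv:2611.29429.

[CHM] T. Cazenave, Z. Han and Y. Martel, *Blowup on an arbitrary compact set for a Schrödinger equation with nonlinear source term*, arXiv:1906.02983.

[CM] T. H. Colding and W. P. Minicozzi II, *The singular set of mean curvature flow with generic singularities*, Invent. Math. 204 (2016), 443–471.

[CMZ] T. Cazenave, Y. Martel and L. Zhao, *Solutions blowing up on any given compact set for the energy subcritical wave equation*, arXiv:1812.03949.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[KL] S. Kichenassamy and W. Littman, *Blow-up surfaces for nonlinear wave equations I, II*, Comm. Partial Differential Equations 18 (1993).

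[KV] R. Killip and M. Visan, *Smooth solutions to the nonlinear wave equation can blow up on Cantor sets*, arXiv:1103.5257.

[S] L. Simon, *Stable minimal hypersurfaces in $\mathbb R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\mathbb R^\ell$*, Ann. of Math. 197 (2023), 1205–1234.

[T] R. Tsiamis, *Mean curvature flows with prescribed singular sets*, arXiv:2604.14139.

[W] B. White, *The size of the singular set in mean curvature flow of mean-convex sets*, J. Amer. Math. Soc. 13 (2000), 665–695.
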